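# The least independence ratio of unit-distance graphs: error terms, and graphs over a quadratic field

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a finite set $P\subset\mathbb R^2$, let $\alpha(P)$ be the independence number of its unit-distance graph. Erdős asked for estimates of $f(n)=\min_{|P|=n}\alpha(P)$. Let $m=m_1(\mathbb R^2)$ be the supremum of the upper densities of measurable planar sets avoiding distance 1.

**Previous results.**

- Larman and Rogers [LR] showed that $f(n)\ge mn$. Croft [Cr] showed that $m>0.229$, and Ambrus et al. [A+] that $m\le0.2470$.
- Matolcsi et al. [M+] proved $f(n)\le(1/4+o(1))n$. Dúcz and Varga [DV] then proved that some $P$ has $\alpha(P)/|P|<1/4$.
- The strongest result so far, due to Li and Su [LS], is $f(n)=(m+o(1))n$. Their proof takes limits over the field of all algebraic numbers and applies the rigidity theorem of [O]. It gives no rate of convergence and does not identify the graphs.
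- Davies [Da] proved analogues in $\mathbb R^4$ and in $\mathbb Q^d$ for $d\ge5$. He asks whether some plane $\mathbb Q(\sqrt D)^2$ contains a 5-chromatic unit-distance graph.

**New results.** We improve both the Li–Su upper bound and the Larman–Rogers lower bound.

**Theorem 1.** There are absolute constants $c,C>0$ such that for all $n\ge2$,
$$mn+cn^{1/3}\le f(n)\le mn+\frac{Cn}{(\log n)^{1/75}} .$$
The upper bound is achieved by subsets of $\mathbb Q(\sqrt{2351})^2$.

The upper bound comes from grids. Call a squarefree positive integer $D\equiv7\pmod 8$ *admissible* if $-D$ is a nonzero square modulo each of $3,7,11,19,23,31,43$. The prime $2351$ is admissible: modulo these primes, $-2351$ is $1^2,1^2,5^2,9^2,8^2,6^2,10^2$ respectively. Put
$$P(Q,N)=\Big\{\Big(\tfrac{a+b\sqrt D}{Q},\tfrac{c+d\sqrt D}{Q}\Big):a,b,c,d\in\{0,\dots,NQ-1\}\Big\}.$$

**Theorem 2.** Fix an admissible $D$. For every large integer $\ell$ there is a positive integer $Q_\ell\le\exp(\ell^{12+o(1)})$ such that, whenever $Q_\ell\mid Q$ and $N\ge\ell$,
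$$\frac{\alpha(P(Q,N))}{|P(Q,N)|}\le m+O(\ell^{-1/6}).$$

**Theorem 3.** There is an absolute $c>0$ such that every planar set $P$ with $n$ points and $e$ unit distances satisfies $\alpha(P)\ge mn+cn/(1+e/n)^2$.

Theorem 2 has the following consequences.

- Independence ratio at most $m+\varepsilon$ is reached with $\exp(O(\varepsilon^{-75}))$ vertices.
- The independence ratios of the explicit graphs $P(N!,N)$ tend to $m$, so they are eventually below $0.2471$.
- The plane $\mathbb Q(\sqrt{2351})^2$ is not 4-colourable, which answers the question of Davies above.

By Theorem 3, no finite graph attains the ratio $m$. We do not improve the numerical bounds on $m$ itself. The proofs use no computer calculation and are independent of [DV], [LS] and [O].

*Deduction of Theorem 1.* The lower bound follows from Theorem 3 and the bound $e=O(n^{4/3})$ of [SST]. For the upper bound, let $n$ be large and $\ell=\lfloor(\log n)^{2/25}\rfloor$. Then $P=P(Q_\ell,\ell)$ has at most $\sqrt n$ points. Take $\lfloor n/|P|\rfloor$ disjoint translates of $P$ and fewer than $\sqrt n$ further points, all in $\mathbb Q(\sqrt D)^2$. ∎

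**Method and credit.** Section 3 proves a quantitative supersaturation lemma. It uses the smoothing idea of Bourgain and Bukh [Bo, Bu] and the product-graph argument of Zhang and Zhu [Zha, Zhu]. Section 4 turns it into a spectral criterion. Sections 5–7 show that an independent set satisfies this criterion after a suitable random rotation. Averaging over rotations is also the strategy of [O, LS]. The Parseval and pigeonhole step in Section 6 is inspired by arguments for the $\times2,\times3$ problem [Ho, BLMV].

## 2. Notation

Fix an admissible $D$. In Sections 4–7, constants may depend on $D$. Identify $\mathbb Q(\sqrt D)^2$ with $K=\mathbb Q(i,\sqrt D)\subset\mathbb C$, and let $\mathcal O$ be its ring of integers.

Embed $K$ in the algebra $V=\mathbb C^2$ by $x\mapsto(x,x')$, where the automorphism $x\mapsto x'$ fixes $i$ and negates $\sqrt D$. Then $\mathcal O$ is a lattice in $V$. Cubes in $V$ refer to coordinates in a fixed $\mathbb Z$-basis of $\mathcal O$. For $x,\xi\in V$ put
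$$|x|=\max(|x_1|,|x_2|),\qquad e_\xi(x)=\exp\big(2\pi i\operatorname{Re}(\xi_1x_1+\xi_2x_2)\big).$$
Characters are additive unless stated otherwise. For a measure $\mu$ and a character $Y$, write $\hat\mu(Y)=\int Y\,d\mu$, and $\hat\mu(\xi)=\hat\mu(e_\xi)$.

Let $\mathbb T=S^1\times S^1\subset V$, with Haar probability measure $\sigma$. By van der Corput's lemma, the integral of $e^{is\cos t}$ over any subinterval of $[0,2\pi]$ is $O(|s|^{-1/2})$. In particular $|\hat\sigma(\xi)|=O(|\xi|^{-1/2})$.

A *rotation* is an element $u\in K$ with $u\bar u=1$. The rotations are exactly the unit vectors of the plane $K$, and they lie in $\mathbb T$. A *denominator* of a finite set of rotations is a positive integer $N$ with $Nu\in\mathcal O$ for all of them. Random rotations always have finite support.

Call a rational prime *split* if the prime ideals of $\mathcal O$ above it are not fixed by complex conjugation. Since $K/\mathbb Q$ is abelian, it suffices to check one of them. We need two facts.

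- Every prime below 47 is split. Indeed, by admissibility it splits in $\mathbb Q(i)$ or in $\mathbb Q(\sqrt{-D})$.
- The least denominator of a finite set of rotations has only split prime factors, because $v_{\bar{\mathfrak p}}(u)=-v_{\mathfrak p}(u)$.

We also use $0.229\le m\le1/2$, and the standard fact that periodic 1-avoiding Borel sets have densities arbitrarily close to $m$.

## 3. Supersaturation

For $d\in\{1,2\}$, a *$d$-system* is a finite-dimensional torus $\Omega$ on which $\mathbb C^d$ acts by translations, through a continuous homomorphism $\mathbb C^d\to\Omega$. Write $|S|$ for the Haar probability of a Borel set $S\subset\Omega$. Let $T$ be the self-adjoint operator that averages translations over $(S^1)^d$. Put $e(S,S')=\langle1_S,T1_{S'}\rangle$.

**Lemma 4.** If $S\subset S'$ and $e(S,S')\le\eta<1/2$, then
$$(1-m)|S|+m|S'|\le m+O\big((\log1/\eta)^{-1/6}\big),$$
with an absolute implied constant.

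*Proof.* Let $E_d(\eta)$ be the supremum of $|S|-m$ over all $d$-systems and all $S$ with $e(S,S)\le\eta$. It is nondecreasing in $\eta$.

*Step 1: reduction to one set.* Take a periodic 1-avoiding set of density $a$, viewed as a subset $A$ of a quotient torus $\Omega'$ of $\mathbb C$. Let $\mathbb C^d$ act on $\Omega'$ through its first coordinate. The set $Z=(S\times\Omega')\cup(S'\times A)$ has measure $(1-a)|S|+a|S'|$, and $e(Z,Z)\le2e(S,S')$. Letting $a\to m$ gives
$$(1-m)|S|+m|S'|\le m+E_d(2\eta).\tag{1}$$
It remains to show that $E_d(\eta)=O((\log1/\eta)^{-1/6})$ for small $\eta$.

*Step 2: the case $d=1$.* Suppose $e(S,S)\le\eta$. Let $A_r$ average translations over the disc of radius $r=\eta^{1/2}$, and put $g=A_r1_S$. On a character of radial frequency $s$, the multipliers of $T$ and $A_rTA_r$ differ by
$$O\big(s^{-1/2}\min(1,r^2s^2)\big)=O(r^{1/2}).$$
Hence $\langle g,Tg\rangle=O(\eta^{1/4})$. The set $S_+=\{g>\eta^{1/16}\}$ therefore has $e(S_+,S_+)=O(\eta^{1/8})\le\eta^{1/9}$.

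Let $S_-=\{g>2/3\}$ and $h=A_r(1_S\cdot T1_S)$, so that $\int h\le\eta$. Suppose $x,x+u\in S_-$ with $|u|=1$. Then $g(x+u')>1/2$ for all unit vectors $u'$ within $cr$ of $u$, where $c>0$ is absolute. For each such $u'$, at least $1/6$ of the points $z$ of the disc have both $x+z\in S$ and $x+z+u'\in S$. Thus $h(x)\ge c'r$.

So deleting a set of measure $O(\eta/r)$ from $S_-$ leaves a set with no two points differing by a unit vector. Such a set has measure at most $m$: restrict it to the orbits of $\mathbb C$ and apply the reverse Fatou lemma. Hence $|S_-|\le m+O(\eta^{1/2})$.

Since $g\le\eta^{1/16}+\frac23 1_{S_+}+\frac13 1_{S_-}$ and $\int g=|S|$, we obtain
$$E_1(\eta)\le\tfrac23E_1(\eta^{1/9})+O(\eta^{1/16}).$$
For a small fixed $\eta_0$, iteration gives $E_1(\eta_0^{9^j})=O((2/3)^j)$. This suffices because $2/3<9^{-1/6}$.

*Step 3: the case $d=2$.* Write $T=T_1T_2$, with one factor for each coordinate. If $e(S,S)\le\eta$, then $\langle T_11_S,T_21_S\rangle\le\eta$. Put $U_1=\{T_11_S\le\sqrt\eta\}$ and $U_2=\Omega\setminus U_1$. For $j=1,2$ we have $\langle1_{U_j},T_j1_S\rangle\le\sqrt\eta$, and hence
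$$\langle1_{S\cap U_j},T_j1_{S\cup U_j}\rangle\le2\sqrt\eta .$$
Apply (1) to these two pairs, in the two coordinate 1-systems, and add. This gives
$$(1-m)|S|+m(1+|S|)\le2m+2E_1(4\sqrt\eta).$$
Thus $E_2(\eta)\le2E_1(4\sqrt\eta)$. ∎

## 4. A spectral criterion

From now on $\ell$ is a large integer, and
$$\delta=2^{-\ell},\qquad H=\delta^{-6},\qquad R=\exp(\ell\log^2\ell).$$
Note that $H=R^{o(1)}$. Divide each circle into $\delta^{-3}$ equal arcs. This partitions $\mathbb T$ into $H$ *boxes* $I$ of diameter $O(\delta^3)$.

Let $\mu$ be a finitely supported probability measure on $\mathbb T$ that gives positive mass to every box. Let $\mu_I$ and $\sigma_I$ be the measures conditioned on $I$, and put
$$\Delta(\xi)=\max_I|\hat\mu_I(\xi)-\hat\sigma_I(\xi)|.$$

**Proposition 5.** Let $N$ be a positive integer. Let $g:V/N\mathcal O\to\{0,1\}$ be Borel, with $g(x)g(x+u)=0$ for all $x$ and all $u\in\operatorname{supp}\mu$. Write $g=\sum_\xi\hat g(\xi)e_\xi$ and
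$$\beta=\sum_{\xi:\ \Delta(\xi)>0.288}|\hat g(\xi)|^2 .$$
Then the mean of $g$ is at most $m+O(\sqrt\beta+\ell^{-1/6})$, uniformly in $N$ and $\mu$.

*Proof.* We regard $V/N\mathcal O$ as a 2-system. Integrals in $x$ are taken with respect to its Haar probability measure.

*Step 1: localization.* Let $B=[0,\delta^2)^4$ and $\phi=1_B/\sqrt{\operatorname{vol}B}$. Define $g_x\in L^2(V)$ by $g_x(y)=g(x+y)\phi(y)$. Let $G(x)$ be the mean of $g$ on $x+B$, and let $\rho(t)=\sqrt{t(1-t)}$. Then
$$\|g_x\|_2\le1,\qquad\|g_x-G(x)\phi\|_2=\rho(G(x)).$$
Put $\mathcal B=\{\Delta>0.29\}$ and $b(x)=\|\widehat{g_x}\|_{L^2(\mathcal B)}\le1$.

Recentring each box at the origin shows that $\Delta$ is $O(\delta^3)$-Lipschitz. So a frequency $\xi$ with $\Delta(\xi)\le0.288$ has distance at least $c\delta^{-3}$ from $\mathcal B$. The mass of $|\hat\phi|^2$ outside the ball of that radius is $O(\delta)$. Since
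$$\int|\widehat{g_x}(\zeta)|^2dx=\sum_\xi|\hat g(\xi)|^2|\hat\phi(\zeta-\xi)|^2,$$
we get
$$\int b^2\le\beta+O(\delta).\tag2$$

*Step 2: a pointwise inequality.* We claim that for every $x$, every box $I$ and every $v\in I$,
$$\mathbb E_{y\in B}\int g(x+y)g(x+y+u)\,d\sigma_I(u)\le0.29\,\rho(G(x))\rho(G(x+v))+2b(x)+O(\delta^{1/2}).\tag3$$

Let $\tau$ be $\sigma_I-\mu_I$ translated by $-v$, and let $T_\tau h(y)=\int h(y+z)\,d\tau(z)$. The measure $\tau$ has total mass zero and is supported within $O(\delta^3)$ of the origin. Hence $\|\hat\tau\hat\phi\|_2=\|T_\tau\phi\|_2=O(\delta^{1/2})$.

By hypothesis, the left side of (3) is unchanged if $\sigma_I$ is replaced by $\sigma_I-\mu_I$. It therefore equals $\langle g_x,T_\tau g_{x+v}\rangle+O(\delta)$. Apply Plancherel's theorem. Frequencies in $\mathcal B$ contribute at most $2b(x)$. Outside $\mathcal B$ we have $|\hat\tau|\le0.29$. There we may subtract $G(x)\hat\phi$ from $\widehat{g_x}$ and $G(x+v)\hat\phi$ from $\widehat{g_{x+v}}$, at a cost of $O(\delta^{1/2})$. Cauchy–Schwarz now gives (3).

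*Step 3: passing to a coarser scale.* Partition $V/N\mathcal O$ into cubical *cells* of side $\delta$. Let $\Pi$ be the operator that averages over cells, and put $F=\Pi g$. Then
$$\|T-\Pi T\Pi\|_{L^2\to L^2}=O(\delta^{1/3}).\tag4$$
Indeed, $\|(1-\Pi)T\|=O(\delta^{1/3})$, by Poincaré's inequality for frequencies $|\xi|\le\delta^{-2/3}$ and by the decay of $\hat\sigma$ for the others. Taking adjoints bounds $T(1-\Pi)$ as well.

Let $S,S'$ be unions of cells. Multiply (3) by $1_S(x)1_{S'}(x+v)$ and integrate over $x$ and $v\sim\sigma$, where $I$ is the box containing $v$. On the left, this weight equals $1_S(x+y)1_{S'}(x+y+u)$ unless $x$ or $x+v$ lies within $O(\delta^2)$ of a cell boundary. So the left side becomes $\langle1_Sg,T(1_{S'}g)\rangle+O(\delta)$.

Now apply (4) to every term. We have $\Pi G=F+O(\delta)$ pointwise, so concavity gives $\Pi\rho(G)\le\rho(F)+O(\delta^{1/2})$. Writing $F=F(x)$ and $F'=F(x+v)$, we obtain
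$$\iint1_S(x)1_{S'}(x+v)\big[FF'-0.29\rho(F)\rho(F')-2\Pi b(x)\big]\,dx\,d\sigma(v)\le O(\delta^{1/3}).\tag5$$

*Step 4: level sets.* For $0<t\le1$ define
$$S_t^0=\{F>1-(1-m)t\},\qquad S_t=S_t^0\cap\{\Pi b\le t/4000\},\qquad S_t'=\{F>mt\}.$$
Then $S_t\subset S_t'$. If $x\in S_t$ and $x+v\in S_t'$, then $FF'\ge m^2t$ and
$$\frac{(1-F)(1-F')}{FF'}\le\frac{1-m}{m}\cdot\frac{1-mt}{1-(1-m)t}\le\Big(\frac{1-m}m\Big)^2 .$$
Since $m\ge0.229$, the bracket in (5) is at least
$$m^2t\Big(1-0.29\,\frac{1-m}m\Big)-\frac t{2000}\ge\frac t{2000}.$$
Thus $e(S_t,S_t')=O(\delta^{1/6})$ for $t\ge\delta^{1/6}$. For these $t$, Lemma 4 gives $(1-m)|S_t|+m|S_t'|\le m+O(\ell^{-1/6})$. Finally,
$$\int g=\int_0^1\big((1-m)|S_t^0|+m|S_t'|\big)\,dt,\qquad\int_0^1|S_t^0\setminus S_t|\,dt\le4000\int b .$$
Together with (2), these prove the proposition. ∎

## 5. Two arithmetic lemmas

For odd $q$, let $C_q=\{u\in\mathcal O/q\mathcal O:u\bar u=1\}$. Since $\mathcal O/q\mathcal O=(\mathbb Z[\sqrt D]/q)[i]$, this group is a product of circles $C(\mathfrak p^j)$ over the rings $\mathbb Z[\sqrt D]/\mathfrak p^j$.

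On each of these circles, every $u$ has the form $z/\bar z$ with $z$ a unit. Indeed, one of $z=1+u$ and $z=i(1-u)$ works, since their norms $z\bar z$ sum to 4. In particular, the reduction maps between the circles are onto. If $\mathfrak p$ has norm $n$, then $|C(\mathfrak p^j)|=(n\mp1)n^{j-1}$ for $n\equiv\pm1\pmod4$.

**Lemma 6.** Suppose all prime factors of $q$ are at least 47. For a character $\psi$ of $\mathcal O/q\mathcal O$, let $\kappa(\psi)$ be its mean on $C_q$. Then $|\kappa(\psi)|\le(\operatorname{ord}\psi)^{-1/6}$. If $\psi$ is nontrivial, then also $|\kappa(\psi)|\le0.286$.

*Proof.* The mean factors over the primes $\mathfrak p$. Consider a local factor of exact conductor $\mathfrak p^j$, with $j\ge1$ and $\mathfrak p$ of norm $n$. Its order divides $n^j$, so it suffices to bound its mean by $\min(0.286,n^{-j/6})$.

For $j=1$ we use Weil's bound: a nontrivial character of $\mathbb F_n^2$ has sum of modulus at most $2\sqrt n$ over the unit circle (see [MMST]). If $n\equiv3\pmod4$, the mean is at most $2\sqrt{47}/48<0.286$. If $n\equiv1\pmod4$, then $n\ge53$ and the mean is at most $2\sqrt{53}/52<0.286$. In both cases $2\sqrt n/(n-1)\le n^{-1/6}$.

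For $j\ge2$, put $h=\lfloor j/2\rfloor$. Write the character as $\psi_0(\operatorname{Re}(ax))$, where $\psi_0$ has conductor $\mathfrak p^j$ and $a\not\equiv0\pmod{\mathfrak p}$. Averaging over the subgroup $\{1+ic:c\in\mathfrak p^{j-h}\}$ of the circle removes all $u$ except those with $\operatorname{Im}(au)\equiv0\pmod{\mathfrak p^h}$. For these, $au$ is congruent modulo $\mathfrak p^h$ to a real unit whose square is $a\bar a$. This leaves at most two classes $u$ modulo $\mathfrak p^h$. So the mean is at most
$$\frac{2}{(n-1)n^{h-1}}\le n^{-h/2}\le\min(0.286,n^{-j/6}).\qquad∎$$

Call a random rotation $u$ with denominator $N$ *$X$-uniform* if the following holds for every odd $q\le X$ coprime to $N$. One can couple $u$ with a Haar-distributed $(r,v)\in C_q\times\mathbb T$ so that, with probability at least $1-1/X$,
$$u\equiv r\pmod q\quad\text{and}\quad|u-v|\le1/X.$$

**Lemma 7.** For large $X$ there is an $X$-uniform random rotation whose least denominator $N$ satisfies $\log N\le(\log X)^{2+o(1)}$.

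*Proof.* We use random subset products, in the manner of Erdős and Rényi. Consider all pairs $(q,\chi)$, where $q\le X$ is odd and $\chi$ is a nontrivial character of the multiplicative group $C_q\times\mathbb T$ whose two $\mathbb T$-frequencies have size at most $X^{10}$. There are $X^{O(1)}$ such pairs.

Choose $z$ uniformly among the nonzero elements of $\mathcal O$ with $|z|\le X^{40}$. Tile this region by fundamental cells of $q\mathcal O$. Discard the cells that meet its boundary or the set $\{\min_j|z_j|\le X^{20}\}$; they form a proportion $O(1/X)$. On each remaining cell, the $\mathbb T$-part of $\chi(z/\bar z)$ varies by $O(1/X)$. Also $z\mapsto z/\bar z$ maps the units modulo $q$ onto $C_q$. Therefore
$$\mathbb E\big[1_{z\text{ is a unit mod }q}\ \chi(z/\bar z)\big]=O(1/X).$$
The proportion of units in $\mathcal O/q\mathcal O$ is at least $(\varphi(q)/q)^4\gg(\log\log X)^{-4}$. So with probability $\gg(\log\log X)^{-4}$, the element $z$ is a unit modulo $q$ and $\operatorname{Re}\chi(z/\bar z)\le1/2$. Call such a $z$ *good* for $(q,\chi)$.

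Take $\lceil\log X(\log\log X)^5\rceil$ independent samples $z^{(j)}$. By the Chernoff and union bounds, we can fix them so that every pair has $\gg\log X\log\log X$ good samples. Put $\gamma_j=z^{(j)}/\overline{z^{(j)}}$ and $u=\prod_j\gamma_j^{\epsilon_j}$, with independent uniform $\epsilon_j\in\{0,1\}$. The least denominator $N$ of $u$ divides the product of the norms of the samples, so it has the stated size.

If $q$ is coprime to $N$, then
$$|\mathbb E\chi(u)|=\prod_j\frac{|1+\chi(\gamma_j)|}2\le X^{-c\log\log X}.$$
Partition $\mathbb T$ into $O(X^2)$ products of arcs, each of diameter at most $1/X$. Apply Fourier inversion on $C_q$ and the Erdős–Turán–Koksma inequality on $\mathbb T$. They show that each combination of a residue and a part has its Haar probability up to $O(X^{-10})$. There are $O(X^6)$ combinations, so the required coupling exists. ∎

## 6. The random rotation

### The measure $\mu$

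For each prime $p\equiv1\pmod4$, fix a factorization $p=\pi\bar\pi$ in $\mathbb Z[i]$. Let $W(r)$ consist of the $2^r$ distinct subset products of the rotations $\pi/\bar\pi$ belonging to the first $r$ such primes. Its least denominator is $\exp(O(r\log r))$.

If $t\ne t'$ are rotations with denominator $N$ and $y=t-t'$, then taking the norm of $Ny\in\mathcal O$ shows that
$$|y^{-1}|\le2N^2,\quad\text{and }y\mathcal O\text{ contains a positive integer at most }(2N)^4.\tag6$$

Let $W_0=W(24\ell)$. It has $H^4$ elements and least denominator $N_0=R^{o(1)}$. Let $u_0$ be uniform on $W_0$, and let $u_1$ be an independent $R^2$-uniform rotation from Lemma 7. Define $\mu$ to be the law of $u_0u_1$.

Let $Q_0$ be the product of $N_0$, the least denominator of $u_1$, and a power of $\prod_{p<47}p$ lying in $[R^2,R^3]$. All prime factors of $Q_0$ are split, and $\log Q_0\le\ell^{2+o(1)}$. Put
$$L=Q_0^{-1}\mathcal O\supset\operatorname{supp}\mu .$$

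Conditioning on $u_0$ shows that $u_0u_1$ is $R^2$-uniform with denominator $Q_0$. In the coupling, $u$ and $v$ lie in different boxes with probability $O(R^{-2})$. Hence $\mu(I)=1/H+O(R^{-2})$. For $q\le R$ coprime to $Q_0$, a character $\psi$ of $\mathcal O/q\mathcal O$, and $|\xi|\le R$, the coupling also gives
$$\int\psi(u)e_\xi(u)\,d\mu_I(u)=\kappa(\psi)\hat\sigma_I(\xi)+O(H/R).\tag7$$

Call a character $Y$ of $L$ *slow* if $Y=e_\xi|_L$ for some $|\xi|\le R$. Call it *exceptional* if it is not slow and $\max_I|\hat\mu_I(Y)|>0.287$. A character $\theta$ of the discrete group $K$ is exceptional if $\theta|_L$ is. Write $\theta_w(x)=\theta(wx)$.

**Proposition 8.** There are a random rotation $w$ and a positive integer $Q_\ell\le\exp(\ell^{12+o(1)})$ such that always $wL\subset Q_\ell^{-1}\mathbb Z[i,\sqrt D]$, and, uniformly over all characters $\theta$ of $K$,
$$\mathbb P(\theta_w\text{ is exceptional})=O(1/\ell).$$

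We take $w=w_1w_2w_3$ with independent factors, and prove one claim for each factor.

### The first factor

Put $k=\ell^{12}$. Choose distinct primes $p_j=\pi_j\bar\pi_j\equiv1\pmod4$, for $1\le j\le k$, that lie in $[\ell^2,\ell^{13}]$ and do not divide $Q_0$. For $J\subset\{1,\dots,k\}$ put
$$p_J=\prod_{j\in J}p_j,\qquad\pi_J=\prod_{j\in J}\pi_j,\qquad v_J=\bar\pi_J/\pi_J .$$
Let $W_1=W(\lceil5\log_2Q_0\rceil)$, with least denominator $N_1$. Put $X=(2N_1)^5R$, so that $\log X\le\ell^{2+o(1)}$.

Let $w_1=tv_J$, where $t\in W_1$ is uniform and $J$ is an independent uniform subset of size $25\ell$. For such $J$ we have $p_J\le R$.

Call $\theta$ *major* if $\theta=e_\xi$ on $q\pi_U^{-1}\mathcal O$ for some $|\xi|\le X$, some integer $1\le q\le X$, and some $U\subset\{1,\dots,k\}$ with $|U|\ge2k/3$.

**Claim A.** For every $\theta$, the probability that $\theta_{w_1}$ is exceptional but not major is at most $2/\ell$.

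*Proof.* We begin with a counting bound. Fix $J$ of size $25\ell$. The group $C_{p_J}\cong(\mathcal O/\pi_J\mathcal O)^\times$ has at least $p_J^2\prod_{j\in J}(1-1/p_j)^2\ge p_J^2/2$ elements. By $R^2$-uniformity, each of the $p_J^2$ classes of $L/\pi_JL$ has $\mu$-measure $O(p_J^{-2})$.

Let $\mathcal C$ be the set of characters of $L$ with a prescribed restriction to $\pi_JL$. Parseval's identity gives
$$\sum_{Y\in\mathcal C}|\hat\mu_I(Y)|^2\le p_J^2\sum_{c\in L/\pi_JL}\mu_I(c)^2=O(H).$$
Summing over $I$, we find an integer $\Gamma=O(H^2)$, independent of $J$ and $\mathcal C$, such that
$$\#\{Y\in\mathcal C:\max_I|\hat\mu_I(Y)|>1/4\}\le\Gamma.\tag8$$

Suppose now that $\theta_{w_1}$ is exceptional with probability greater than $2/\ell$. We show that it is then always major.

At least $|W_1|/\ell\ge Q_0^5/\ell$ elements $t$ satisfy $\mathbb P_J(\theta_{tv_J}\text{ is exceptional})\ge1/\ell$. The dual torus of $L$ is the dual torus of $\mathcal O$ scaled by $Q_0$. So there is a set of $O(Q_0^4)$ characters $Y_0$ such that every character of $L$ has the form $Y_0e_\eta$ with $|\eta|\le10^{-3}$.

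Put $b=2\ell^2\Gamma$, so that $b\ell=o(Q_0)$. By pigeonhole we can select $b$ of the above elements $t$, and vectors $|\eta_t|\le10^{-3}$, such that the characters $\lambda_t=\theta_te_{-\eta_t}$ of $K$ all have the same restriction to $L$.

For selected $t$, define a character of $L$ by $Y_{t,J}(x)=\lambda_t(v_Jx)$. For fixed $J$ these characters agree on $\pi_JL$, because $v_J\pi_JL\subset L$. Moreover $|e_{\eta_t}-1|<0.02$ on $\mathbb T$. So if $\theta_{tv_J}$ is exceptional, then $Y_{t,J}$ is counted in (8).

Let $n_J$ be the number of selected $t$ for which $\theta_{tv_J}$ is exceptional. At least $n_J^2/\Gamma-n_J$ ordered pairs $t\ne t'$ satisfy $Y_{t,J}=Y_{t',J}$. The expected number of such pairs is therefore at least $b^2/(\ell^2\Gamma)-b=b$. Hence some fixed pair $t\ne t'$ satisfies this equality for a proportion at least $1/b$ of the sets $J$.

Let $U$ be the union of those sets $J$. Then $(|U|/k)^{25\ell}\ge1/b$. Since $b=O(\ell^22^{12\ell})$ and $(3/2)^{25}>2^{14}$, this forces $|U|\ge2k/3$.

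The characters $\lambda_t$ and $\lambda_{t'}$ agree on $L+v_JL=\pi_J^{-1}L$ for each of those $J$. So they agree on the sum $\pi_U^{-1}L$ of these ideals. With $y=t-t'$ and $\xi=(\eta_t-\eta_{t'})/y$, this says that $\theta=e_\xi$ on $y\pi_U^{-1}L$. By (6), we have $|\xi|\le X$, and $\theta=e_\xi$ on $n\pi_U^{-1}\mathcal O$ for a positive integer $n\le(2N_1)^4$.

Consequently, for every value $w_1=t''v_J$, we have $\theta_{w_1}=e_{w_1\xi}$ on $nN_1p_J\pi_U^{-1}\mathcal O$. As $nN_1p_J\le X$, this character is major. ∎

### The second factor

Let $w_3$ be an $X^2$-uniform rotation from Lemma 7, and let $Q_1$ be $Q_0$ times its least denominator. All prime factors of $Q_1$ are split, and $\log Q_1\le\ell^{4+o(1)}$.

Call $\theta$ *tame* if $\theta=e_\xi$ on $qQ_1^{-2}\mathcal O$ for some $|\xi|\le X$ and some positive integer $q\le X$ coprime to $Q_1$.

Let $h$ be the class number of $K$. Choose one prime ideal from each conjugate pair dividing $Q_1$. Let $z$ generate the $h$-th power of their product, and put $\gamma=z/\bar z$. Then $v_{\mathfrak p}(\gamma)\ne0$ for every $\mathfrak p\mid Q_1$, and $\gamma^{\pm1}\in Q_1^{-h}\mathcal O$.

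Let $M=\lceil\ell\log X\log Q_1\rceil$, and let $w_2=\gamma^a$ with $a$ uniform in $\{0,\dots,M-1\}$. Note that $M\log Q_1\le\ell^{11+o(1)}$.

**Claim B.** For every $\theta$, the probability that $\theta_{w_2}$ is major but not tame is $O(1/\ell)$.

*Proof.* Call $a$ major if $\theta_{\gamma^a}$ is. For each major $a$ we have $\theta=e_{\xi_a}$ on $\gamma^aq_a\pi_{U_a}^{-1}\mathcal O$, where $|\xi_a|\le X$, $q_a\le X$ and $|U_a|\ge2k/3$.

For two major values $a,a'$, both ideals contain $c\mathcal O$, where $c=Q_1^{hM}q_aq_{a'}/\pi_{U_a\cap U_{a'}}$. So $c(\xi_a-\xi_{a'})$ belongs to the dual lattice of $\mathcal O$. Since $|U_a\cap U_{a'}|\ge k/3$ and $|\pi_j|\ge\ell$, its size is at most
$$2X^3Q_1^{hM}\ell^{-k/3}=o(1).$$
It is therefore zero, and all the $\xi_a$ equal a single vector $\xi$.

The fractional ideals on which $\theta=e_\xi$ are closed under finite sums. Let $n_{\mathfrak p}\in\mathbb Z\cup\{-\infty\}$ be the infimum of their valuations at $\mathfrak p$. Every major $a$ satisfies $n_{\mathfrak p}\le av_{\mathfrak p}(\gamma)+O(\log X)$.

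Suppose a major $a$ satisfies $n_{\mathfrak p}\le av_{\mathfrak p}(\gamma)-2v_{\mathfrak p}(Q_1)$ for every $\mathfrak p\mid Q_1$. Add ideals witnessing these inequalities to $\gamma^aq_a\mathcal O$. The sum contains $\gamma^aqQ_1^{-2}\mathcal O$, where $q$ is the part of $q_a$ coprime to $Q_1$. So $\theta_{\gamma^a}$ is tame.

Thus, if $\theta_{\gamma^a}$ is major but not tame, then for some $\mathfrak p\mid Q_1$,
$$n_{\mathfrak p}-O(\log X)\le av_{\mathfrak p}(\gamma)<n_{\mathfrak p}+2v_{\mathfrak p}(Q_1).$$
Since $v_{\mathfrak p}(\gamma)\neq0$, summing over $\mathfrak p$ shows that there are $O(\log X\log Q_1)=O(M/\ell)$ such $a$. ∎

### The third factor

**Claim C.** For every $\theta$, the probability that $\theta_{w_3}$ is tame and exceptional is $O(1/H)$.

*Proof.* We may assume that $\theta_{w_3}$ is tame for at least one value of $w_3$. Since $w_3^{-1}=\bar w_3\in Q_1^{-1}\mathcal O$, it follows that $\theta=e_\xi$ on $qQ_1^{-1}\mathcal O$, where $|\xi|\le X$ and $q\le X$ is coprime to $Q_1$. Hence
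$$\theta(x)=e_\xi(x)\,\psi(x\bmod q)\qquad(x\in Q_1^{-1}\mathcal O)$$
for a character $\psi$ of $\mathcal O/q\mathcal O$. We may replace $q$ by the order of $\psi$. The formula applies on $w_3L$ for every value of $w_3$.

Suppose first that $q\le R$ and $|\xi|\le R$. If $q=1$, then $\theta_{w_3}|_L$ is slow. If $q>1$, then (7) and Lemma 6 give $|\hat\mu_I(\theta_{w_3})|\le0.286+o(1)$ for all $I$. In neither case is $\theta_{w_3}$ exceptional.

Suppose instead that $q>R$ or $|\xi|>R$. Let $y=u_1(t-t')$, where $t\ne t'$ lie in $W_0$ and $u_1$ takes any of its values. By (6), the character $\psi(y\,\cdot)$ has order at least $q/(2N_0)^4$, and $|y\xi|\ge|\xi|/(2N_0^2)$. The uniformity of $w_3$, Lemma 6 and the decay of $\hat\sigma$ give
$$|\mathbb E_{w_3}\theta(w_3y)|\le|\kappa(\psi(y\,\cdot))|\,|\hat\sigma(y\xi)|+O(1/X)\le R^{-1/6+o(1)}\le H^{-4}.$$
Apply Cauchy–Schwarz in $u_1$ and expand the square:
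$$\mathbb E_{w_3}|\hat\mu_I(\theta_{w_3})|^2\le\mu(I)^{-2}\,\mathbb E_{u_1,w_3}\big|\mathbb E_{u_0}1_I(u_0u_1)\theta(w_3u_0u_1)\big|^2\le\mu(I)^{-2}\big(|W_0|^{-1}+H^{-4}\big).$$
This is $O(H^{-2})$. Markov's inequality and a union bound over the $H$ boxes prove the claim. ∎

*Proof of Proposition 8.* An exceptional character is not major, or is major but not tame, or is tame. Bound these three events for $\theta_w$ by Claims A, B and C, each time conditioning on the other two factors. The total probability is $O(1/\ell)$. We may take
$$Q_\ell=[\mathcal O:\mathbb Z[i,\sqrt D]]\cdot N_1\,Q_1^{hM+1}\prod_{j=1}^kp_j\le\exp(\ell^{12+o(1)}).\qquad∎$$

## 7. Proof of Theorem 2

Let $A\subset P(Q,N)$ be independent, and put $\Lambda=Q^{-1}\mathbb Z[i,\sqrt D]$. The coordinates of a rotation in the basis $1,\sqrt D,i,i\sqrt D$ have absolute value at most 1. So the periodic set $A+(N+1)\mathbb Z[i,\sqrt D]$ is also independent. Let $a:\Lambda\to\{0,1\}$ be its indicator function. Its mean is $|A|/|P(Q,N)|+O(1/\ell)$.

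Write $a=\sum_\theta\hat a(\theta)\theta$, a finite sum, and extend each $\theta$ to a character of $K$. Choose $x\in\Lambda$ uniformly modulo the period, and independently choose $w$ as in Proposition 8. Define
$$a_{x,w}(y)=a(x+wy)\qquad(y\in L).$$
This function is periodic under $(N+1)Q\mathcal O$, and its support is independent. Its expected mean is the mean of $a$. Orthogonality in $x$ gives
$$\mathbb E\sum_{Y\text{ exceptional}}|\widehat{a_{x,w}}(Y)|^2=\sum_\theta|\hat a(\theta)|^2\,\mathbb P(\theta_w\text{ is exceptional})=O(1/\ell).\tag9$$

Extend functions on $L$ to $V$ by making them constant on the cubes $y+[0,1/Q_0)^4$, $y\in L$. The extension $g$ of $a_{x,w}$ has the same mean as $a_{x,w}$. It satisfies the hypothesis of Proposition 5, since $\operatorname{supp}\mu\subset L$.

It remains to bound $\beta$. The extension $\tilde Y$ of a character $Y$ has $L^2$-norm 1 and contains only frequencies $\xi$ with $e_\xi|_L=Y$. There are three cases.

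- **$Y$ is exceptional.** The total contribution of these characters is controlled by (9).
- **$Y$ is slow,** say $Y=e_\xi|_L$ with $|\xi|\le R$. Then $\Delta(\xi)=o(1)$ by (7), and $\|\tilde Y-e_\xi\|_\infty=O(R/Q_0)=O(1/R)$. These characters contribute $O(R^{-2})$ in total.
- **$Y$ is neither.** Every frequency $\xi$ of $\tilde Y$ has $|\xi|>R$, so $|\hat\sigma_I(\xi)|=O(\delta^{-3}R^{-1/2})=o(1)$. Thus $\Delta(\xi)\le0.287+o(1)<0.288$, and there is no contribution.

Hence $\mathbb E\beta=O(1/\ell)$. Taking expectations in Proposition 5 shows that the mean of $a$ is at most $m+O(\ell^{-1/6})$. ∎

## 8. Proof of Theorem 3

Take a periodic 1-avoiding planar set of density $a\ge1/5$. Apply a uniformly random translation and then a uniformly random rotation of $\mathbb R^2$, obtaining a random set $A$. By Fourier expansion there is a positive measure $\nu$ of mass $a$ on $[0,\infty)$ such that
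$$\mathbb P(x,y\in A)=\int J_0(s|x-y|)\,d\nu(s),$$
where $J_0$ is the Bessel function. In particular $\int J_0(s)\,d\nu(s)=0$.

Put $t(r)=\int(1-J_0(rs))\,d\nu(s)$. This equals $\mathbb P(x\in A,\ y\notin A)$ when $|x-y|=r$, so $t$ is subadditive and $t(1)=a$. Let $N$ be a power of two and put $\tau=t(1/N)$. Then $\tau\ge1/(5N)$. Since $1-J_0$ is bounded away from zero on $[1,\infty)$, every power of two $B\le N$ satisfies
$$\nu([B,\infty))=O(t(1/B))=O(N\tau/B).\tag{10}$$

Let $z$ be an independent uniformly random vector of length $1/N$, and put $A'=A\cup(A+z)$. Each point lies in $A'$ with probability $a+\tau$. If $|x-y|=1$, then
$$\mathbb P(x,y\in A')\le2\int J_0(s)J_0(s/N)\,d\nu=-2\int J_0(s)\big(1-J_0(s/N)\big)\,d\nu .$$
We bound the last integral using $|J_0(s)|=O(\min(1,s^{-1/2}))$ and $0\le1-J_0(s)=O(s^2)$.

- The range $s\ge N$ contributes $O(N^{-1/2}\tau)$.
- By (10), each dyadic range $B\le s<2B$ with $1\le B<N$ contributes $O(B^{1/2}\tau/N)$.
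- The range $s<1$ contributes $O(N^{-2})=O(\tau/N)$.

So $\mathbb P(x,y\in A')\le C\tau N^{-1/2}$ with $C$ absolute.

Delete one endpoint of each unit-distance pair in $P\cap A'$. Taking expectations gives
$$\alpha(P)\ge an+\tau\big(n-CeN^{-1/2}\big).$$
Let $N$ be the least power of two that is at least $\max(1,(2Ce/n)^2)$. Then $\alpha(P)\ge an+n/(10N)$. Letting $a\to m$ completes the proof. ∎
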